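\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Claim}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\PS}{\textup{PSPACE}}

\title{Directed Switching Games on Regular Matroids\\ Are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shannon's switching game is among the few positional games with a complete solution: by a theorem of Lehman, its winner on any matroid is determined by a packing condition that can be tested in polynomial time. In 1986, Hamidoune and Las Vergnas introduced a directed version for oriented matroids, in which Maker has to give a sign to each element at the moment he claims it. They conjectured that this obligation never changes the winner, and proved the conjecture for graphic and cographic matroids. In this work, we settle the problem for regular matroids, the natural common generalization of these two classes. We show that deciding the winner of the directed game is \PS-complete for totally unimodular matrices, even if the instance contains two disjoint bases and the undirected game is therefore won by Maker. We also give an explicit regular matroid on which Maker wins the undirected game as second player but loses the directed game as first player. Both results remain true for the signing game, in which Breaker may only sign elements instead of deleting them. Finally, we show that 3-sums are the sole source of the difficulty: the conjecture holds for every regular matroid with no $R_{12}$ minor.
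\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{switching game} is played on a matroid $M$ with ground set $E$ and a distinguished element $e$. Two players, Maker and Breaker, alternately pick unplayed elements of $E-e$. Maker claims his elements, Breaker deletes his, and Maker wins if $e$ forms a circuit with some of the claimed elements. For graphic matroids this is Shannon's game of connecting the two ends of $e$. Lehman~\cite{lehman} solved the game on all matroids. In particular, he showed that Maker wins even as second player whenever $E-e$ contains two disjoint bases. By the work of Edmonds~\cite{edmonds}, the winner can always be found in polynomial time.

Hamidoune and Las Vergnas~\cite{hlv} studied the analogous problem for oriented matroids. In the \emph{directed switching game}, Maker gives a sign to each element when he claims it, and he wins if there is a signed circuit that is positive on $e$ and otherwise consists of his elements with the signs that he chose. In a graph, he directs edges and needs a directed path between the ends of $e$.

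There is an obvious necessary condition for Maker to win the directed game: he has to win the undirected one. The directed game looks much harder for him, since he has to commit to the sign of an element before he knows in which circuit it will be used. Nevertheless, Hamidoune and Las Vergnas proved that the condition is sufficient for graphic and cographic matroids, and they proposed the following.

\begin{conj}[Hamidoune and Las Vergnas]\label{conj:hlv}
For every oriented matroid, every element $e$ and either choice of the first player, the directed switching game and the undirected switching game have the same winner.
\end{conj}

We also consider a symmetric variant, the \emph{signing game}, in which Breaker signs his elements as well and Maker may use them with these signs. At the end of this game, $e$ lies either in a positive circuit or in a positive cocircuit, and the two players compete for the two alternatives of Farkas' lemma. Signing an element is a weaker move than deleting it, so a win for Breaker in the signing game is a stronger statement than a win in the directed game.

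\medskip

This paper is about regular matroids, that is, about the games played on the columns of a totally unimodular matrix. There are good reasons to expect Conjecture~\ref{conj:hlv} to hold in this case. A regular matroid has only one orientation up to reorienting elements~\cite{blv}, so the winner of the directed game depends only on the underlying matroid. Moreover, by Seymour's theorem~\cite{seymour}, every regular matroid is built by 1-, 2- and 3-sums from graphic matroids, cographic matroids and copies of the 10-element matroid $R_{10}$, and the first two of these building blocks are covered by~\cite{hlv}.

\subsection{Our Results}
\label{sec:results}

Conjecture~\ref{conj:hlv} would give a polynomial algorithm for the directed game. Our main result shows that, for regular matroids, the game is instead as hard as a game of polynomial length can be.

\begin{thm}\label{thm:hard}
Given a totally unimodular matrix with column set $E$ and a column $e$, it is \PS-complete to decide whether Maker wins the directed switching game. The same holds for the signing game. Both statements hold for either choice of the first player, and even if $E-e$ contains two disjoint bases.
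\end{thm}

Thus the conjecture cannot be repaired by refining Lehman's condition: unless $\mathrm{NP}=\PS$, neither player has certificates for winning that can be checked in polynomial time. Our second result is unconditional. It shows that the two games can have different winners no matter who starts.

\begin{thm}\label{thm:example}
There is a regular oriented matroid of rank $436$ with an element $e$ such that $E-e$ is the union of two disjoint bases, and Breaker wins both the directed switching game and the signing game as first and as second player.
\end{thm}

The matroids in these theorems are obtained by 3-sums, and this is unavoidable. Recall that $R_{12}$ is the 12-element regular matroid whose presence as a minor forces a 3-sum in Seymour's decomposition.

\begin{thm}\label{thm:r12}
On a regular oriented matroid with no $R_{12}$ minor, the undirected switching game, the directed switching game and the signing game have the same winner, for every element $e$ and either choice of the first player.
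\end{thm}

\subsection{Overview of Techniques}
\label{sec:techniques}

We outline the proofs of Theorem~\ref{thm:hard} and Theorem~\ref{thm:example}.

\paragraph{Networks of Cells}
On a cographic matroid, Maker needs a directed cut, or equivalently, a $0/1$ labeling of the vertices that agrees with the directions of the edges. He can win by directing only edges at the two ends of $e$, where the correct direction is known in advance. We take this option away by attaching copies of $K_{3,3}$, called \emph{cells}, to triples of vertices. Even if the label of one vertex of a cell is known, any move of Maker in the cell is of no use for one of the two ways of giving different labels to the other two vertices.

\paragraph{Forcing an Inequality}
Our main construction is a gadget of constant size, called a \emph{diode}, that enforces an inequality between the labels of two vertices. Breaker makes a sequence of threats, and each answer of Maker reveals a preference between two labelings. Such a preference costs nothing in the undirected game. In the directed game, it gives Breaker a permanent additional threat, and seven suitable threats are enough to exclude the forbidden labeling. On the other hand, the labelings that satisfy the inequality extend to the diode in a way that is monotone with respect to a fixed order, and this tells Maker how to direct every element.

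\paragraph{Simulating Hex}
Diodes behave like arcs whose direction is fixed before the game starts and which neither player can remove. With such arcs at hand, the switching game on the vertices of a graph is easy to simulate.

\subsection{Related Work}
\label{sec:related}

Besides the graphic and cographic cases~\cite{hlv}, Conjecture~\ref{conj:hlv} was verified for Lawrence oriented matroids by Forge and Vieilleribi\`ere~\cite{forge}, and for a class of unions of uniform oriented matroids of rank one and two by Chatelain and Ram\'irez Alfons\'in~\cite{chatelain}. We are not aware of published results on the regular case or on the complexity of the game.

Even and Tarjan~\cite{eventarjan} proved that the switching game on the vertices of a graph is \PS-complete. This is the starting point of our reduction, which uses the standard splitting of vertices into edges. Switching games on digraphs with prescribed directions are hard for the same reason. In the games studied here no direction is prescribed, and the main work is to force Maker to choose one.

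Our matroids are 3-sums of a cographic matroid with graphic matroids along the stars of degree-three vertices. Aprile and Fiorini~\cite{af} showed that, in decomposing a 3-connected regular matroid, one only needs 3-sums along such stars at the nonplanar cographic pieces. The technique of attaching graphic pieces in this way to obtain a regular matroid that splits into two bases appears in B\'erczi, M\'atrav\"olgyi, and Schwarcz~\cite[Remark~5.8]{bms}.

\paragraph{Paper Organization}
Section~\ref{sec:prelim} collects the definitions and the rules for combining strategies. In Section~\ref{sec:networks}, we introduce networks of cells and analyze the play in a single cell. Section~\ref{sec:diode} constructs the diode, and Section~\ref{sec:main} derives Theorem~\ref{thm:hard} and Theorem~\ref{thm:example}. The proof of Theorem~\ref{thm:r12} is given in Section~\ref{sec:r12} and can be read directly after Section~\ref{sec:prelim}.

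\section{Preliminaries}
\label{sec:prelim}

\paragraph{Oriented and Regular Matroids}
We follow~\cite{oxley} for matroids and~\cite{om} for oriented matroids. A real matrix with column set $E$ and kernel $L\subseteq\bR^E$ defines an oriented matroid, whose \emph{signed circuits} are the sign patterns of the nonzero vectors of minimal support in $L$. A set $B\subseteq E$ is spanning if and only if the projection $L\to\bR^{E-B}$ is surjective, and independent if and only if it is injective. A vector $x'$ \emph{conforms} to $x$ if $x'_fx_f>0$ whenever $x'_f\neq 0$. Every $x\in L$ is a sum of vectors of minimal support in $L$ that conform to $x$. The oriented matroid is \emph{regular} if the matrix can be chosen totally unimodular. We use Tutte's description of regular spaces~\cite{tutte} in the following form.

\begin{prop}[Tutte]\label{prop:tutte}
Suppose that for every nonzero $x\in L$, some nonzero $\{0,\pm1\}$-vector in $L$ conforms to $x$. Then, every matrix with kernel $L$ that has the form $[I\mid D]$ up to the order of columns is totally unimodular.
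\end{prop}

The next statement is part of Seymour's decomposition theorem~\cite{seymour}, see also~\cite[Chapter 13]{oxley}.

\begin{thm}[Seymour]\label{thm:seymour}
A 3-connected regular matroid with no $R_{12}$ minor is graphic, cographic or isomorphic to $R_{10}$.
\end{thm}

\paragraph{Switching Games}
We let all games continue until every element of $E-e$ is played. In both the directed game and the signing game, Maker wins if and only if there is a \emph{winning vector}, that is, an $x\in L$ with $x_e>0$ such that every $f\neq e$ with $x_f\neq0$ has received the sign of $x_f$. Deleted elements receive no sign. Reorienting elements, including $e$, does not change the winner.

If Maker wins the directed game, then he wins the undirected game. He also wins the signing game, by regarding Breaker's elements as deleted. Hence we will give strategies for Maker in the directed game and for Breaker in the signing game. We need two known results.

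\begin{thm}[Lehman~\cite{lehman}]\label{thm:lehman}
If $E-e$ contains two disjoint bases, then Maker wins the undirected game as first and as second player.
\end{thm}

\begin{thm}[Hamidoune and Las Vergnas~\cite{hlv}]\label{thm:hlv}
Conjecture~\ref{conj:hlv} holds for graphic and cographic oriented matroids.
\end{thm}

\paragraph{Local Games}
A \emph{board} is a set of unplayed elements, and a \emph{goal} on a board is a condition on how its elements are eventually played. Fix one of the games and one of the players, and let the two players alternate on the board, where the opponent is allowed to pass. The goal is \emph{open} for our player if he can achieve it when moving first, and \emph{safe} if he can achieve it when moving second. As the opponent may pass, every safe goal is open.

\begin{lem}\label{lem:local}
For goals of the same player on pairwise disjoint boards, the following hold on any board that contains these boards.
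\begin{enumerate}[label=(\roman*)]\itemsep0em
\item A conjunction of safe goals is safe.
\item A conjunction of one open goal and any number of safe goals is open.
\item A disjunction of two open goals is safe.
\end{enumerate}
\end{lem}
\begin{proof}
Put the remaining elements into an additional board with a trivial goal. For (i), the player answers each move on the board where it was made. If the opponent passes or has just filled a board, then the player moves on any unfilled board as though the opponent had passed there. For (ii), he starts on the board of the open goal, which thereby becomes safe, and continues by (i). For (iii), one of the two boards is untouched after the first turn of the opponent, and (ii) applies to it.
\end{proof}

By \emph{pairing} two elements we mean applying (iii) to two boards of size one. Note also that a winning strategy of Maker in the directed game survives passes: he treats a pass as the deletion of an arbitrary unplayed element, and an actual deletion of that element later on as another pass. The same argument applies to both players of the undirected game and of the vertex game in Section~\ref{sec:main}.

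\section{Networks of Cells}
\label{sec:networks}

In this section, we define the matroids used in Theorem~\ref{thm:hard} and Theorem~\ref{thm:example}, and translate the games into a combinatorial language.

\subsection{The Matroid of a Network}

A \emph{network} $N$ consists of a finite vertex set $V$, two distinct vertices $s,t\in V$, and a finite family of \emph{units}. Each unit is an \emph{edge} on two distinct vertices or a \emph{cell} on three distinct vertices. A cell on $\{a,b,c\}$, with a fixed cyclic order $(a,b,c)$, is a private copy of $K_{3,3}$. The nodes on one side are the \emph{ports} $[ab]$, $[bc]$ and $[ca]$, the nodes on the other side are the \emph{hubs}, and the nine edges of the copy are the \emph{links}. A function $\pi\colon V\to\bR$ gives the ports the \emph{supplies}
\[
\pi(a)-\pi(b),\qquad \pi(b)-\pi(c),\qquad \pi(c)-\pi(a),
\]
respectively, and it gives supply $0$ to the hubs.

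Let $E$ consist of the edges, the links and an additional element $e$, and give each edge and link a reference direction. Let $L(N)$ be the space of vectors $x\in\bR^E$ for which there is a function $\pi$ such that
\begin{itemize}\itemsep0em
\item $x_e=\pi(s)-\pi(t)$,
\item $x_f=\pi(a)-\pi(b)$ for each edge $f$ with reference direction from $a$ to $b$, and
\item on each cell, $x$ is a flow whose net outflow at every node equals the supply of that node.
\end{itemize}
We denote the oriented matroid of $L(N)$ by $M(N)$. Signing an edge or a link amounts to directing it, and we call a directed link an \emph{arc}.

A \emph{labeling} is a function $\chi$ from a set of vertices to $\{0,1\}$. If $\chi$ is not constant on the vertices of a cell, then one port has supply $1$ and one has supply $-1$. These are the \emph{source} and the \emph{sink} of $\chi$ in the cell. At the end of a game, we say that $\chi$ \emph{satisfies}
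\begin{itemize}\itemsep0em
\item an edge, if its ends have the same label, or it is directed from the end labeled $1$ to the end labeled $0$,
\item a cell, if its vertices have the same label, or it contains a directed path from the source to the sink.
\end{itemize}

\begin{lem}\label{lem:network}
The oriented matroid $M(N)$ is regular, and a totally unimodular matrix for it can be computed in polynomial time. In both the directed game and the signing game, Maker wins if and only if some labeling $\chi$ of $V$ with $\chi(s)=1$ and $\chi(t)=0$ satisfies every unit.
\end{lem}
\begin{proof}
Let $x\in L(N)$ be nonzero with corresponding function $\pi$. For a real number $\lambda$, let $\chi$ label a vertex $a$ by $1$ exactly if $\pi(a)>\lambda$. Then $\chi(a)>\chi(b)$ implies $\pi(a)>\pi(b)$. Consider a cell on which $\chi$ is not constant. With respect to $\pi$, the source of $\chi$ has positive supply, its sink has negative supply, and at most one other node has nonzero supply. Hence the source is the only node of positive supply or the sink is the only node of negative supply. In either case, flow decomposition gives a path from the source to the sink along which $x$ sends positive flow. Send one unit along such a path in each of these cells, and take the differences of $\chi$ on $e$ and on the edges. The result is a $\{0,\pm1\}$-vector in $L(N)$ that conforms to $x$.

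This vector is nonzero for a suitable $\lambda$, unless $\pi$ is constant on $\{s,t\}$ and on every unit. In the latter case $x$ is a circulation on the links, and a cycle along which it sends positive flow gives a nonzero conforming $\{0,\pm1\}$-vector. Thus Proposition~\ref{prop:tutte} applies, and the required matrix is obtained from the definition of $L(N)$ by Gaussian elimination.

If $x$ is a winning vector, then the labeling obtained for $\lambda=\pi(t)$ has $\chi(s)=1$ and $\chi(t)=0$, and it satisfies every unit. Conversely, such a labeling together with its paths defines a winning vector.
\end{proof}

\begin{rem}
In terms of Seymour's theorem, $M(N)$ is obtained as follows. Take the graph formed by the edges, the edge $e=st$, and a new vertex of degree three for each cell. Then take the 3-sum of its cographic matroid, along the star of each new vertex, with the graphic matroid of $K_{3,3}$ extended by a triangle on the ports. We will not need this description.
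\end{rem}

\subsection{Playing in a Single Cell}

For an ordering $(a,b,c)$ of the vertices of a cell, not necessarily in its cyclic order, we call the labelings $(1,0,0)$ and $(1,1,0)$ \emph{monotone}. The first lemma shows what Maker can do if he knows the correct ordering.

\begin{lem}\label{lem:makercell}
Fix an ordering of the vertices of a cell, and consider the directed game.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item If the cell is untouched, then the goal that both monotone labelings satisfy it is open for Maker.
\item If the cell is untouched apart from at most one deleted link, then the goal that at least one monotone labeling satisfies it is safe for Maker.
\end{enumerate}
\end{lem}
\begin{proof}
The port between $a$ and $c$ is either the source of both monotone labelings or the sink of both, and the other two ports are the remaining ends. As reversing all arcs exchanges the two cases, we may assume that port $1$ is the common source and that the sinks are ports $2$ and $3$.

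On the three links of an untouched hub $w$, the goal that $1$ reaches $2$ or $3$ is open: Maker plays $1\to w$ and pairs the other two links, directing them away from $w$. With two untouched hubs, this goal is safe by Lemma~\ref{lem:local}(iii). This proves (ii).

For (i), let $w_1,w_2,w_3$ be the hubs, and let Maker play $1\to w_1$. If Breaker deletes a link at $w_1$, say the one to $2$, then Maker plays $w_1\to3$. By the previous paragraph with all arcs reversed, the goal that $1$ or $3$ reaches $2$ is safe on the links at $w_2$ and $w_3$. So $1$ reaches both sinks. If Breaker does anything else, then one of the other hubs, say $w_2$, is untouched, and Maker plays $1\to w_2$. He then pairs the two links from $w_1,w_2$ to port $2$, and the two links from $w_1,w_2$ to port $3$.
\end{proof}

We turn to Breaker. An arc is \emph{useful} for a nonconstant labeling of a cell if it leaves the source or enters the sink.

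\begin{lem}\label{lem:breakercell}
Consider the signing game, and fix a nonconstant labeling of a cell. Suppose that the cell is untouched, or that it has exactly one played link and this arc is not useful for the labeling. Then, the goal that the labeling does not satisfy the cell is open for Breaker.
\end{lem}
\begin{proof}
Let $1$ be the source, $2$ the sink and $3$ the remaining port. Call a hub $w$
\begin{itemize}\itemsep0em
\item \emph{1-closed} if it has the arc $w\to1$, or both arcs $2\to w$ and $3\to w$,
\item \emph{2-closed} if it has the arc $2\to w$, or both arcs $w\to1$ and $w\to3$.
\end{itemize}
If all hubs are 1-closed, then no arc leaves a hub that is entered from $1$. If all hubs are 2-closed, then no arc enters a hub from which $2$ is entered. In both cases there is no directed path from $1$ to $2$. We may assume that $w_2$ and $w_3$ are untouched. By Lemma~\ref{lem:local}(ii), it suffices to show that making $w_1$ both 1-closed and 2-closed is open, and that making $w_2,w_3$ both 1-closed or both 2-closed is safe.

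Each of the following pairs of arcs makes $w_1$ closed in both senses:
\[
\{w_1\to1,\ 2\to w_1\},\qquad \{w_1\to1,\ w_1\to3\},\qquad \{2\to w_1,\ 3\to w_1\}.
\]
Every arc at $w_1$ that is not useful belongs to one of these pairs, so if such an arc has been played, then Breaker completes the pair in one move. If $w_1$ is untouched, then he plays $w_1\to1$ and pairs the other two links, obtaining $2\to w_1$ or $w_1\to3$.

Now let Maker move first on the links at $w_2$ and $w_3$. The goal is invariant under exchanging $w_2$ and $w_3$, and under reversing all arcs while exchanging $1$ and $2$. Thus there are two cases.

Suppose that Maker passes or plays the link between $w_2$ and $3$. Then Breaker makes $w_3$ closed in both senses as above, and he pairs the links from $w_2$ to $1$ and $2$. The latter gives him $w_2\to1$ or $2\to w_2$, as required.

Suppose that Maker plays the link between $w_2$ and $1$. Breaker answers $2\to w_2$, so $w_2$ is 2-closed. If the link between $w_3$ and $2$ is still unplayed at his next turn, then he plays $2\to w_3$ and both hubs are 2-closed. Otherwise, he plays $w_3\to1$, so $w_3$ is 1-closed, and he pairs the links from $w_2$ and $w_3$ to $3$. He obtains either $3\to w_2$, which makes $w_2$ 1-closed, or $w_3\to3$, which makes $w_3$ 2-closed.
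\end{proof}

The following simple observation is the reason why the directed game differs from the undirected one.

\begin{lem}\label{lem:commit}
Fix the label of the vertex $a$ in a cell on $\{a,b,c\}$. No arc is useful for both of the labelings with $\chi(b)\neq\chi(c)$.
\end{lem}
\begin{proof}
The port between $b$ and $c$ is the source of one labeling and the sink of the other. Hence the two labelings have different sources and different sinks. As an arc has only one port among its ends, an arc useful for both would have to leave a common source or enter a common sink.
\end{proof}

\section{Forcing an Inequality}
\label{sec:diode}

The aim of this section is to build a gadget that imposes the condition $\chi(y)\geq\chi(z)$ on Maker, and nothing else.

\subsection{The Diode}

Let $y\neq s$ and $z\neq t$ be distinct vertices of a network, where $y=t$ and $z=s$ are allowed. The \emph{diode} $D(y,z)$ consists of the following new vertices and units.
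\begin{itemize}\itemsep0em
\item Two vertices $p$ and $q$, called \emph{pivots}.
\item Four \emph{reserve cells}, two on $\{s,y,p\}$ and two on $\{z,t,q\}$.
\item Eleven \emph{$p$-modules} with parameters $(r,r',\ell)=(p,q,y)$, and eleven \emph{$q$-modules} with parameters $(r,r',\ell)=(q,p,t)$.
\end{itemize}
A module with parameters $(r,r',\ell)$ has three private vertices $v,g,g'$ and the following six units:
\[
\text{cells $T_1,T_2$ on $\{\ell,r,v\}$},\quad
\text{a cell $S$ on $\{g,r,v\}$},\quad
\text{a cell $S'$ on $\{g',r',v\}$},\quad
\text{edges $sg$ and $sg'$}.
\]
The diode has $4\cdot9+22\cdot38=872$ elements.

We let each new vertex \emph{own} two units. A pivot owns the two reserve cells that contain it, $v$ owns $T_1$ and $T_2$, $g$ owns $sg$ and $S$, and $g'$ owns $sg'$ and $S'$. List the new vertices starting with the pivots, followed by the vertices $v$, and then by the vertices $g$ and $g'$. Apart from its owner, each unit then contains only old vertices and vertices that come earlier in the list.

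\subsection{Maker's Strategy}

\begin{prop}\label{prop:maker}
In the directed game, the following goal is safe for Maker on the elements of $D(y,z)$: every labeling of $\{s,t,y,z\}$ with $\chi(s)=1$, $\chi(t)=0$ and $\chi(y)\geq\chi(z)$ extends to the new vertices so that all units of the diode are satisfied.
\end{prop}
\begin{proof}
For a new vertex $u$, we name the other two vertices of the cells owned by $u$ as $u^\uparrow$ and $u^\downarrow$. The pair $(u^\uparrow,u^\downarrow)$ is $(s,y)$ for $u=p$, it is $(z,t)$ for $u=q$, and it is $(r,\ell)$ for $u=v$. For $u\in\{g,g'\}$, we list the two vertices in the order in which they appear in $(p,v,q)$ for a $p$-module, and in $(p,q,v)$ for a $q$-module.

We claim that the following goal is safe on the two units owned by $u$. Whenever $\chi(s)=1$ and $\chi(u^\uparrow)\geq\chi(u^\downarrow)$, there is a label for $u$ that satisfies both units, and if $u$ owns two cells, then this label satisfies $\chi(u^\uparrow)\geq\chi(u)\geq\chi(u^\downarrow)$.

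Assume first that $u$ owns two cells, and order their vertices as $(u^\uparrow,u,u^\downarrow)$. After Breaker's first turn, one of the cells is untouched. Maker plays by Lemma~\ref{lem:makercell}(i) in this cell and by Lemma~\ref{lem:makercell}(ii) in the other one. In the end, some monotone labeling satisfies both cells, and this settles the case $\chi(u^\uparrow)>\chi(u^\downarrow)$. If $\chi(u^\uparrow)=\chi(u^\downarrow)$, then we give $u$ the same label.

Assume now that $u$ owns the edge $su$ and a cell. If Breaker starts by deleting the edge, then Maker applies Lemma~\ref{lem:makercell}(i) with the ordering $(u,u^\uparrow,u^\downarrow)$, and $\chi(u)=1$ satisfies both units. Otherwise, Maker directs the edge from $s$ to $u$, so that it is satisfied by either label of $u$. He then applies Lemma~\ref{lem:makercell}(ii) with the ordering $(u^\uparrow,u,u^\downarrow)$. This proves the claim.

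By Lemma~\ref{lem:local}(i), Maker achieves all these goals at the same time. We label the new vertices in the order of the list. The condition $\chi(u^\uparrow)\geq\chi(u^\downarrow)$ holds for the pivots, and we get $\chi(p)\geq\chi(y)\geq\chi(z)\geq\chi(q)\geq\chi(t)$. So it holds for every vertex $v$, and we get $\chi(p)\geq\chi(v)\geq\chi(y)\geq\chi(q)$ in a $p$-module and $\chi(p)\geq\chi(q)\geq\chi(v)$ in a $q$-module. Therefore it holds for the vertices $g$ and $g'$ as well.
\end{proof}

\subsection{Breaker's Strategy}

\begin{prop}\label{prop:breaker}
In the signing game, the following goal is safe for Breaker on the elements of $D(y,z)$: the labeling $\chi(s)=\chi(z)=1$, $\chi(y)=\chi(t)=0$ has no extension to the new vertices that satisfies all units of the diode.
\end{prop}
\begin{proof}
Throughout the proof, the labels of $s,t,y,z$ are fixed as in the statement. In particular, $\chi(\ell)=0$ in every module. A \emph{branch} is one of the four labelings of $\{p,q\}$, and a \emph{part} is a reserve cell or a module. In a given position, a part \emph{threatens} a branch if the following goal is open for Breaker on the unplayed elements of the part: no extension of the branch satisfies all units of the part. By Lemma~\ref{lem:breakercell}, an untouched reserve cell threatens every branch.

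\begin{cl}\label{cl:seven}
Suppose that Breaker is to move, and that seven distinct parts can be assigned to branches that they threaten, with at most two parts assigned to each branch. Then, Breaker achieves his goal.
\end{cl}
\begin{proof}
Three branches receive two parts each, and excluding such a branch is safe by Lemma~\ref{lem:local}(iii). The fourth branch receives one part, so excluding it is open. The claim follows from Lemma~\ref{lem:local}(ii).
\end{proof}

Next we describe the threats of a module. Breaker \emph{activates} $S$ by directing the edge $sg$ from $g$ to $s$. After this move, the edge is satisfied only if $\chi(g)=1$. He activates $S'$ in the same way, and we regard $T_1$ and $T_2$ as active from the start. Thus an active cell contains a vertex of known label, a pivot, and $v$. In a given branch, we say that an active cell \emph{guards} $j\in\{0,1\}$ if the labeling with $\chi(v)=j$ meets the conditions of Lemma~\ref{lem:breakercell} in this cell. The following facts hold.
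\begin{enumerate}[label=(\alph*)]\itemsep0em
\item\label{it:a} An untouched $T_i$ guards $1$ in every branch, and it also guards $0$ in the branches with $\chi(r)=1$. An untouched active $S$ or $S'$ guards $0$ in every branch.
\item\label{it:b} An active cell with exactly one played link has a \emph{type} $i\in\{0,1\}$ such that it guards $1-i$ in every branch in which its pivot has label $i$.
\item\label{it:c} If, in some branch, two active cells of a module guard one label and a third one guards the other label, then the module threatens this branch.
\end{enumerate}
Indeed, the labelings in \ref{it:a} are nonconstant. Fact \ref{it:b} follows from Lemma~\ref{lem:commit}; if both types are possible, we fix either one. For \ref{it:c}, excluding the first label of $v$ is safe and excluding the second is open, by Lemma~\ref{lem:breakercell} and Lemma~\ref{lem:local}.

Breaker's strategy keeps track of which parts are \emph{loaded}. A loaded part has a set of \emph{live} cells, all of them untouched. Initially, the four reserve cells are loaded and live, and all modules are \emph{ready}. Breaker \emph{loads} a ready module by activating $S$, or by activating $S'$ if the module has been loaded once before. Its live cells are then $T_1$, $T_2$ and the cell just activated. By \ref{it:a} and \ref{it:c}, every loaded part threatens every branch.

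A move of Maker in a live cell of a loaded part is \emph{proper}, and after such a move the part is no longer loaded. All other moves of Maker, including passes, are \emph{idle}. A module in which Maker has made an idle move is \emph{spoiled}. If it is loaded, then it stays loaded until a proper move is made in it, but Breaker never loads it again.

Consider a proper move in a module that is not spoiled. If this is the first loading and the move gives type $0$ to $S$, then we declare the module ready again. In all other cases, we declare it \emph{finished}. These cases are listed in the following table, where $\{T,\bar T\}=\{T_1,T_2\}$. Note that at the second loading, $S$ has exactly one played link and type $0$. The last two columns follow from \ref{it:a} and \ref{it:b}, so the module threatens the listed branches by \ref{it:c}.
\begin{center}
\begin{tabular}{lllll}
Loading & Maker's move & Branches & Guarding $0$ & Guarding $1$\\ \hline
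first & $S$ gets type $1$ & $\chi(r)=1$ & $S$ & $T_1,T_2$\\
first & $T$ gets type $1$ & $\chi(r)=1$ & $T,S$ & $\bar T$\\
first & $T$ gets type $0$ & $\chi(r)=0$ & $S$ & $T,\bar T$\\
second & any move in $T$ & $\chi(r)=0$ & $S'$ & $S,\bar T$\\
second & $S'$ gets type $1$ & $\chi(r')=1$ & $S'$ & $T_1,T_2$\\
second & $S'$ gets type $0$ & $\chi(r)=1$, $\chi(r')=0$ & $T_1,T_2$ & $S'$
\end{tabular}
\end{center}
Consequently, a finished module that is not spoiled threatens two branches, or it threatens the branch with $\chi(r)=1$ and $\chi(r')=0$. The latter branch is different for $p$-modules and for $q$-modules.

We can now state the strategy. Let $d$ denote the number of idle moves made so far. As long as $d\leq3$ and there is a ready module that is not spoiled, Breaker loads such a module. Each module is loaded at most twice, so this phase ends. Maker moves first, each proper move decreases the number of loaded parts by one, and each move of Breaker increases it by one. Hence there are exactly $3+d$ loaded parts whenever it is Breaker's turn.

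If the phase ends with $d=4$, then there are seven loaded parts and Claim~\ref{cl:seven} applies. Otherwise, $d\leq 3$, so at most six modules are loaded and at most three are spoiled. All other modules are finished. As there are eleven modules of each kind, we can choose two $p$-modules and two $q$-modules that are finished and not spoiled. First assign those among them that threaten only one branch; this puts at most two modules on any branch. Then assign the others one by one. Each of them threatens two branches, and as at most three modules were assigned before it, one of these branches has at most one module so far. Finally, add three loaded parts, again with at most two parts on each branch. Claim~\ref{cl:seven} applies, and the proposition follows.
\end{proof}

\subsection{Two Disjoint Bases}

It remains to check that diodes are no obstacle for Maker in the undirected game.

\begin{lem}\label{lem:bases}
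Let $N$ consist of a set $V_0\supseteq\{s,t\}$ of vertices, a set of pairwise disjoint edges on $V_0-\{s,t\}$, and diodes $D(y,z)$ with $y,z\in V_0$. Then, $E-e$ contains two disjoint bases of $M(N)$. If $V_0=\{s,t\}$, then $E-e$ is the union of two disjoint bases.
\end{lem}
\begin{proof}
We split each unit of a diode into a \emph{large} and a \emph{small} half. For an edge, the large half is the edge and the small half is empty. For a cell with owner $u$, number the ports so that port $1$ is one of the two ports that involve $u$. The large half is the spanning path $w_1,1,w_3,3,w_2,2$. The small half consists of the remaining links $w_12$, $w_13$, $w_21$ and $w_32$. It is a spanning forest with two components, one of which is $\{1,w_2\}$. For each new vertex, put the large half of one of its units and the small half of the other into $B_1$, and the remaining two halves into $B_2$.

Let $i\in\{1,2\}$, and prescribe arbitrary real values on $E-B_i$. We extend them to a vector in $L(N)$. First choose $\pi$ on $V_0$ so that $e$ and the edges on $V_0$ get their prescribed values. This is possible, as these pairs of vertices are disjoint. Then go through the new vertices $u$ of each diode in the order of the list, and consider the unit of $u$ whose small half is in $B_i$. If it is an edge, then its prescribed value determines $\pi(u)$. If it is a cell, then the prescribed values determine the net flow out of $\{1,w_2\}$, and exactly one choice of $\pi(u)$ makes the supply of port $1$ equal to this number.

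The values of the edges in $B_i$ are now determined by $\pi$. In every cell, the links in $B_i$ form a spanning forest, and the supplies balance the prescribed flows on each of its components. So the flow extends to these links in a unique way. This shows that $B_1$ and $B_2$ are spanning, and thus they contain disjoint bases. If $V_0=\{s,t\}$, then $\pi$ is unique up to an additive constant, so the extension is unique. In this case $B_1$ and $B_2$ are bases, and they partition $E-e$.
\end{proof}

\section{Hardness of the Games}
\label{sec:main}

With the diode at hand, the two negative results follow quickly.

\subsection{A Regular Counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $N$ consist of $s$, $t$ and the single diode $D(t,s)$. By Lemma~\ref{lem:network}, $M(N)$ is regular. By Lemma~\ref{lem:bases}, the $872$ elements of $E-e$ form two disjoint bases, so the rank is $436$. By Proposition~\ref{prop:breaker} with $y=t$ and $z=s$, the goal that no labeling with $\chi(s)=1$ and $\chi(t)=0$ satisfies all units is safe for Breaker. Hence he wins the signing game as first and as second player by Lemma~\ref{lem:network}, and so he also wins the directed game.
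\end{proof}

\subsection{Reduction from the Vertex Game}

In the \emph{vertex game}, also known as generalized Hex, we are given a graph $H$ with two vertices $s$ and $t$. Two players, Short and Cut, alternately claim the other vertices, and Short wins if he owns all inner vertices of some $s$-$t$ path.

\begin{thm}[Even and Tarjan~\cite{eventarjan}]\label{thm:et}
Deciding the winner of the vertex game is \PS-complete.
\end{thm}

This holds for either choice of the first player. Indeed, Cut can be forced to spend his first move on a new common neighbor of $s$ and $t$. Similarly, Short can be forced to spend his first move on the old vertex $t$, by making a new leaf attached to it the terminal.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Both games last fewer than $|E|$ moves, and the winner of a finished game can be found by linear programming. Hence the problems are in \PS.

Given an instance $(H,s,t)$ of the vertex game, we build a network $N$. For each vertex $a\notin\{s,t\}$ of $H$, take two vertices $a^-,a^+$ and the edge $a^-a^+$, called the \emph{switch} of $a$. Put $s^+=s$ and $t^-=t$. For each ordered pair $(a,b)$ of adjacent vertices of $H$ with $a\neq t$ and $b\neq s$, add the diode $D(b^-,a^+)$. By Lemma~\ref{lem:network}, a totally unimodular matrix for $M(N)$ can be computed in polynomial time, and by Lemma~\ref{lem:bases}, $E-e$ contains two disjoint bases. We let Maker take the place of Cut and Breaker take the place of Short, with the same order of play.

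Suppose that Short wins the vertex game. In the signing game, Breaker follows Short's strategy on the switches, directing each switch that he takes from $a^+$ to $a^-$. In each diode he follows Proposition~\ref{prop:breaker}. These strategies can be combined by Lemma~\ref{lem:local}. Let $s,a_1,\dots,a_k,t$ be the path obtained by Short. A labeling with $\chi(s)=1$ and $\chi(t)=0$ that satisfies all units would have
\[
1=\chi(s)\leq\chi(a_1^-)\leq\chi(a_1^+)\leq\dots\leq\chi(a_k^-)\leq\chi(a_k^+)\leq\chi(t)=0,
\]
which is impossible. So Breaker wins the signing game, and hence the directed game as well.

Suppose that Cut wins the vertex game. In the directed game, Maker follows Cut's strategy on the switches, directing each switch that he takes from $a^-$ to $a^+$. In each diode he follows Proposition~\ref{prop:maker}. At the end, let $R$ be the vertex set of the component of $s$ in the subgraph of $H$ induced by $s$ and Short's vertices. Since Cut has won, $t$ has no neighbor in $R$. Define
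\[
\chi(a^+)=1\iff a\in R,\qquad\qquad \chi(a^-)=1\iff a\text{ has a neighbor in }R.
\]
Then $\chi(s)=1$ and $\chi(t)=0$. If $a$ belongs to Short, then $\chi(a^-)=\chi(a^+)$, and if $a$ belongs to Cut, then $\chi(a^+)=0$. Thus every switch is satisfied. For every diode $D(b^-,a^+)$ we have $\chi(b^-)\geq\chi(a^+)$, so $\chi$ extends to the diode by Proposition~\ref{prop:maker}. By Lemma~\ref{lem:network}, Maker wins the directed game, and hence the signing game as well. The theorem now follows from Theorem~\ref{thm:et}.
\end{proof}

\section{Regular Matroids Without an \texorpdfstring{$R_{12}$}{R12} Minor}
\label{sec:r12}

In this section, we show that the remaining ingredients of Seymour's decomposition are harmless.

\subsection{Solving the Problem for \texorpdfstring{$R_{10}$}{R10}}

\begin{lem}\label{lem:r10}
Maker wins the directed game on $R_{10}$ as first player.
\end{lem}
\begin{proof}
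The matroid $R_{10}$ is represented by the vectors $v_{ij}=\varepsilon_i+\varepsilon_j\in\bR^5$, where $ij$ runs over the edges of $K_5$ and the $\varepsilon_i$ are the unit vectors. Its circuits are the 4-cycles and the \emph{bowties}, that is, the unions of two triangles with exactly one common vertex. Deleting any element leaves the graphic matroid of $K_{3,3}$, see~\cite{oxley}. Since the orientation is unique up to reorientation~\cite{blv}, we may use this representation, and by symmetry we may assume that $e=12$.

Maker gives the element $a=34$ a positive sign. The circuits containing both $e$ and $a$ are two 4-cycles and five bowties, one centered at each vertex. Up to symmetry, the corresponding dependencies are
\begin{align*}
v_{12}-v_{23}+v_{34}-v_{14}&=0,\\
v_{12}+v_{15}-v_{25}-v_{13}-v_{14}+v_{34}&=0,\\
v_{12}-v_{15}-v_{25}+v_{35}+v_{45}-v_{34}&=0.
\end{align*}
Thus the sign of $a$ is correct for all of them except for the bowtie $C_0$ centered at $5$.

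Let Breaker delete an element $h$, and regard the other nine elements as the edges of $K_{3,3}$. Maker chooses an edge $a'\neq a$ that shares an end with $e$. If $h\notin C_0$, then $C_0$ is a Hamilton cycle of $K_{3,3}$, and he chooses $a'$ to be a chord of $C_0$. All cycles through $e$ and $a'$ require the same sign for $a'$, and he gives it this sign.

The graph $K_{3,3}/a$ is the wheel on five vertices, in which any $k$ vertices span at most $2k-3$ edges for $2\leq k\leq4$. Therefore, in $G=K_{3,3}/\{a,a'\}$, the six edges other than $e$ form two disjoint spanning trees by Nash-Williams' theorem~\cite{nw}. By Theorem~\ref{thm:lehman} and Theorem~\ref{thm:hlv}, Maker wins the directed game on $G$ as second player. His cycle in $G$ extends to a cycle $C$ of $K_{3,3}$ by adding a subset of $\{a,a'\}$. We have $C\neq C_0$, since either $h\in C_0$, or contracting the chord $a'$ splits $C_0$ into two cycles. Hence all signs on $C$ are correct.
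\end{proof}

\subsection{Proof of the Conjecture for This Class}

\begin{proof}[Proof of Theorem~\ref{thm:r12}]
We first show, by induction on the rank, that if Maker wins the undirected game as first player, then he wins the directed game as first player. Applying this statement after each possible first move of Breaker gives the same implication for Maker as second player, so both versions are available for smaller ranks.

The claim is trivial if $e$ is a loop. Elements outside the component of $e$ are irrelevant, so we may assume that $M$ is connected and loopless. Suppose that the simplification of $M$ is 3-connected. By Theorem~\ref{thm:seymour}, either $M$ is graphic or cographic, or it has a restriction isomorphic to $R_{10}$ that contains $e$. We are done by Theorem~\ref{thm:hlv} or Lemma~\ref{lem:r10}.

Otherwise, $M$ is the 2-sum of regular matroids $M_1$ and $M_2$ along an element $f$, where $e$ belongs to $M_1$. Both are isomorphic to minors of $M$, and both have smaller rank than $M$, as the 2-sum comes from a decomposition of the simplification. A winning vector for $(M_1,e)$ that uses $f$ yields a winning vector for $(M,e)$ if Maker has won on $(M_2,f)$ with the matching sign of $f$. By induction, if he wins the undirected game on $(M_2,f)$ in a given order of play, then he wins the directed game there in that order, for either sign of $f$. We distinguish three cases according to the undirected game on $(M_2,f)$.

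\emph{Case 1. Breaker wins as second player.} Then Maker wins the undirected game on $(M_1\backslash f,e)$, as otherwise Breaker would win on $M$ by Lemma~\ref{lem:local}(i). By induction, Maker wins the directed game on $M_1\backslash f$, and hence on $M$.

\emph{Case 2. The first player wins.} Then either player can use $M_2$ to simulate the element $f$. If his strategy for $M_1$ tells him to play $f$, then he starts his winning strategy on $M_2$ and answers all later moves there. If the opponent is the first to move in $M_2$, then he reads this as a move on $f$ and treats further moves in $M_2$ as passes. The simulation for Breaker shows that Maker wins the undirected game on $(M_1,e)$. By induction he wins the directed game there, and the simulation for Maker transfers this strategy to $M$.

\emph{Case 3. Maker wins as second player.} Maker wins the undirected game on $(M_1/f,e)$, as otherwise Breaker would win on $M$ by ignoring $M_2$. Let $M'_1$ arise from $M_1$ by adding a parallel copy $f'$ of $f$. By pairing $f$ and $f'$, Maker wins the undirected game on $M'_1$. This matroid is regular, has no $R_{12}$ minor and has the same rank as $M_1$, so by induction he has a winning strategy for the directed game on $M'_1$. He follows it on $M$ with two modifications.
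\begin{itemize}\itemsep0em
\item Suppose that the strategy signs $f$ or $f'$ while $M_2$ is untouched. Maker then adopts the corresponding goal on $M_2$, which is safe and requires no immediate move. He imagines that Breaker deletes the other copy, and uses his turn for the next move of the strategy.
\item Suppose that Breaker moves in $M_2$ before this happens. Maker reads this as the deletion of $f'$. The goal on $M_2$ is still open for either sign, and he continues as in Case~2.
\end{itemize}
This completes the induction.

It follows that if Maker wins the undirected game, then he wins all three games. Suppose that Breaker wins the undirected game. Then he clearly wins the directed game. Moreover, he wins the undirected game on $(M^*,e)$ in the role of Maker. As $R_{12}$ is self-dual, the first part of the proof applies to $M^*$. So in the signing game, Breaker can make sure that some $x^*\in L^\perp$ with $x^*_e>0$ agrees with the chosen signs on the rest of its support. A winning vector $x$ for Maker would satisfy $x\cdot x^*>0$, which is impossible. Hence Breaker wins the signing game as well.
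\end{proof}

\section{Conclusions}
\label{sec:conc}

We have shown that the theory of the switching game does not survive the passage from graphic and cographic matroids to regular matroids once signs are introduced. Lehman's criterion decides the directed game and the signing game as long as the matroid is built by 1- and 2-sums from graphic matroids, cographic matroids and $R_{10}$. A single layer of graphic pieces, attached to a cographic matroid by 3-sums, makes both games \PS-complete.

Several questions remain.
\begin{enumerate}\itemsep0em
\item We made no attempt to minimize the diode. What is the smallest regular matroid for which Conjecture~\ref{conj:hlv} fails?
\item By Theorem~\ref{thm:r12}, every regular counterexample has an $R_{12}$ minor. Which minor-closed classes of regular matroids satisfy the conjecture, and for which of them can the winner be found in polynomial time?
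\item The signing game is self-dual, so it is also hard when cographic pieces are attached to a graphic matroid containing $e$. The directed game has no such symmetry. Does Conjecture~\ref{conj:hlv} hold for matroids of this dual form?
\end{enumerate}

\end{document}
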